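\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\Shat}{\widehat{\mathcal{S}}}
\newcommand{\lnl}{\textsc{lnl}}
\newcommand{\cat}[1]{#1\text{-}\mathsf{Cat}_g}
\newcommand{\sketch}[1]{#1\text{-}\mathsf{Sketch}_g}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Free algebras for LNL doctrines]{Free algebras for LNL doctrines\\ without the small object argument}
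\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shulman's theorem that every sketch for a small LNL doctrine has a free completion.
The completion is a least subalgebra of a product, and its two-dimensional universal property follows from its one-dimensional one by transport of structure.
We deduce the presentation of free algebras by a sequent calculus, and the pseudo 2-adjunction induced by a map of doctrines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a categorical structure is defined by universal properties, there are two kinds of morphism to consider.
The useful ones take universal objects to universal objects.
The convenient ones preserve \emph{chosen} universal objects on the nose, and so can be handled by ordinary universal algebra.
It often pays to construct a free structure using the second kind, and to check afterwards that it is also free for the first.

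In this paper we do this for the \emph{LNL doctrines} of Shulman~\cite{Shu23}.
Such a doctrine $\dD$ specifies a collection of universal properties in a linear-nonlinear polycategory, and its algebras are called $\dD$-categories.
Examples include cartesian closed categories, $*$-autonomous categories, and models of linear logic with exponentials.
The central result~\cite[Theorem~7.4]{Shu23} is that, for small $\dD$, every $\dD$-sketch $\cS$ generates a free $\dD$-category $\Shat$: maps from $\cS$ to a $\dD$-category extend to $\Shat$, and isomorphisms between them extend uniquely.

The original proof rests on the cocompleteness and local presentability of the 2-category of sketches.
It encodes $\dD$-categories by injectivity with respect to four families of maps, and runs the transfinite small object argument.
It then verifies a two-dimensional lifting property for each family and carries it through the iteration.
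There are also general existence theorems for free structures of this sort~\cite{LR12,Bou21,BLV23,GT26}, but these rest on the theory of accessible 2-categories and flexible limits, and their hypotheses would remain to be checked.

Our proof forms no colimits and needs no accessibility.
Given the essential uniqueness of universal cones (Lemma~\ref{lem:cones}), it has two steps.
\begin{itemize}
\item Among $\dD$-categories under $\cS$ with chosen universal cones there is a strictly initial one, namely the least subalgebra of a product (Proposition~\ref{prop:initial}).
\item Given a non-strict map $H$ out of this algebra, decorate each object $R$ with an arbitrary isomorphism out of $HR$, and \emph{leave the hom-sets unchanged}.
The result is another such algebra, and the unique strict map into it is the isomorphism that we need (Lemma~\ref{lem:strict}).
\end{itemize}
Since the hom-sets are unchanged, the second step has no universal property to verify.
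Since it uses only initiality, it applies to any construction of the initial algebra.
Thus in Section~\ref{sec:calculus} we obtain the sequent calculus by observing that it is initial, in place of the second iterative construction in~\cite[\S8]{Shu23}.
In Section~\ref{sec:adj} we deduce the adjunctions of~\cite[Theorems~9.1 and~9.2]{Shu23}.

Both steps adapt known ideas.
The first is Freyd's initial object argument~\cite[\S V.6]{ML98}.
The auxiliary algebra in the second is the pseudo-limit of an arrow, which Blackwell, Kelly and Power~\cite{BKP89} used to compare strict and pseudo morphisms of algebras for a 2-monad; see~\cite{KPT99} for sketches in that setting.
The closest precedent for the combination is Capriotti's~\cite[\S2.2]{Cap17}, which obtains the initial model of one particular type theory from a weakly initial family and then compares weak morphisms out of it.
Our contribution is to show that these ideas give Shulman's theorems in full, with no need to construct a 2-monad.
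We take definitions, but no results, from~\cite{Shu23}.
We assume the axiom of choice.

\section{Polycategories and extremal cones}
\label{sec:cones}

We use the entries-only language of~\cite[\S4]{Shu23}.
Objects are either linear or nonlinear.
A \textbf{signed object} $K$ is an object marked as an input, $R^-$, or as an output, $R^+$; reversing the sign gives $K^\bullet$.
A finite list of signed objects is \textbf{admissible} if, whenever one entry is positive and nonlinear, all the others are negative and nonlinear.

An \textbf{\lnl{} polycategory} $\cP$, henceforth just a \textbf{polycategory}, has a set of objects and a hom-set $\cP(\Phi)$ for each admissible list $\Phi$.
It has identities $1_R\in\cP(R^-,R^+)$, composites $g\circ f\in\cP(\Phi,\Psi)$ of $f\in\cP(\Phi,K)$ and $g\in\cP(K^\bullet,\Psi)$, and a functorial action $f\mapsto\sigma f$ of the \textbf{structural maps}, which permute entries and weaken or contract negative nonlinear ones.
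Composition is associative, unital and equivariant, and \textbf{functors} preserve all this structure.
We suppress permutations from the notation.

Fix a polycategory $\cB$, the \textbf{base}.
Until Section~\ref{sec:adj}, our polycategories come with a functor $\pi$ to $\cB$, our functors commute with $\pi$, and our isomorphisms of objects are \textbf{vertical}, meaning that they lie over identities.

Given $f\in\cP(R_1^{\varepsilon_1},\dots,R_n^{\varepsilon_n})$ and isomorphisms $a_i:R_i\to R_i'$, the \textbf{conjugate} $a\cdot f$ is obtained by composing $f$ with $a_i$ at each positive entry and with $a_i^{-1}$ at each negative one.
This is a bijection of hom-sets that does not change $\pi f$.
It preserves identities, composites and structural actions, provided that the entries matched by the operation carry the same isomorphism.
For identities and composites this is because that isomorphism cancels its inverse, and for structural actions it is equivariance.

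Hence for a functor $H:\cA\to\cP$, any family of isomorphisms $a_R$ out of the objects $HR$ determines a functor $a\cdot H$.
An \textbf{isomorphism of functors} $H\cong H'$ is such a family with $a\cdot H=H'$.
This equation is naturality with the input components moved to the other side, so these are exactly the invertible 2-cells over $\cB$.

\begin{defi}
An \textbf{abstract cone} $\cC$ is generated by a polycategory $\partial\cC$ (its \textbf{reduct}), a further signed object $k$ (its \textbf{vertex}), and a set of \textbf{abstract projections} $f\in\cC(\Phi_f,k)$ with $\Phi_f$ in $\partial\cC$.
The projections are closed under structural maps on $\Phi_f$ and under composition with morphisms of $\partial\cC$, and these two actions are the only relations imposed.\footnote{The remaining structural images, such as weakenings of the identity of the vertex, are thus added freely. They are left tacit in the description of cones and their expansions in~\cite[\S4]{Shu23}.}

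Let $X:\partial\cC\to\cP$ be a functor and $\Psi$ a list in $\cP$ with $(k^\bullet,\Psi)$ admissible.
A \textbf{family} $h$ from $X$ to $\Psi$ consists of morphisms $h_f\in\cP(X\Phi_f,\Psi)$ that respect the two actions:
\[ h_{\sigma f}=\sigma h_f, \qquad h_{f\circ g}=h_f\circ Xg. \]
\end{defi}

A \textbf{cone} in $\cP$ is a functor $c:\cC\to\cP$.
It amounts to a triple $(X,V,p)$, where $X$ is the restriction to the reduct, $V$ is the image of $k$, and $p$ is a family from $X$ to the one-element list $V$.
Any $\chi\in\cP(V^\bullet,\Psi)$ then gives a family $\chi\circ p=(\chi\circ p_f)_f$ from $X$ to $\Psi$.

\begin{defi}
A family $h$ from $X$ to $\Psi$ \textbf{lies over} $\ell\in\cB(\pi V^\bullet,\pi\Psi)$ if $\pi h=\ell\circ\pi p$.
The cone $(X,V,p)$ is \textbf{extremal} if for all $\Psi$ and $\ell$, and every family $h$ over $\ell$, there is a unique $\chi\in\cP(V^\bullet,\Psi)$ with $\pi\chi=\ell$ and $\chi\circ p=h$.
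We call $\chi$ the \textbf{factorization} of $h$ over $\ell$.
\end{defi}

This is the lifting condition of~\cite[\S4]{Shu23} written out.
In the terms used there, $(\Psi,h)$ is an extension of the cone to a pre-expansion, $\ell$ is a compatible map from the expansion to the base, and $\chi$ is a diagonal filler.
The next lemma collects facts that also appear in~\cite{Shu23}.

\begin{lem}\label{lem:cones}
Let $c=(X,V,p)$ and $c'=(X',V',p')$ be cones in $\cP$ with $\pi c=\pi c'$, and suppose $c$ is extremal.
\begin{enumerate}
\item If $c\cong c'$, then $c'$ is extremal.
\item If $c'$ is extremal, then each isomorphism $X\cong X'$ extends uniquely to one $c\cong c'$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), write $c'=(a,v)\cdot c$, where $v$ is the component at the vertex, and fix $\Psi$ and $\ell$.
The maps $\chi\mapsto(v,1)\cdot\chi$ and $h\mapsto(a,1)\cdot h$ are bijections on morphisms over $\ell$ and on families over $\ell$, respectively.
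They carry the bijection $\chi\mapsto\chi\circ p$ to the map $\chi'\mapsto\chi'\circ p'$, which is therefore a bijection too.

For (ii), let $a:X\cong X'$.
By (i) we may replace $c$ with $(a,1)\cdot c$, and so assume that $a$ is an identity.
Then there are unique morphisms $u$ and $u'$ over the identity with $u\circ p=p'$ and $u'\circ p'=p$.
Their two composites factor $p$ through itself and $p'$ through itself, so they are identities.
The unique component at the vertex is thus $u$ if $k$ is positive, and $u^{-1}$ if $k$ is negative.
\end{proof}

\section{Sketches and their models}
\label{sec:models}

\begin{defi}[{\cite[\S5]{Shu23}}]
A small \textbf{doctrine} $\dD$ consists of a base $\cB$ and a set-indexed family of cones $G:\cC\to\cB$, the \textbf{$\dD$-cones}.
From now on, a cone in $\cP$ always means a lift of a specified $\dD$-cone.
A \textbf{diagram} in $\cP$ is a $\dD$-cone $G$ together with a lift $X:\partial\cC\to\cP$ of its reduct, and an \textbf{extension} of it is a cone $(X,V,p)$ over $G$.
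\begin{itemize}
\item A \textbf{$\dD$-category} is a polycategory over $\cB$ in which every diagram has an extremal extension.
A \textbf{$\dD$-functor} is a functor preserving extremal cones.
\item A \textbf{$\dD$-sketch} is a polycategory over $\cB$ with a set of \textbf{marked} (or proto-extremal) cones.
A \textbf{sketch map} is a functor preserving them.
\item A sketch is \textbf{complete} if its marked cones are extremal and closed under conjugation at the vertex, and every diagram has a marked extension.
\end{itemize}
With isomorphisms of functors as 2-cells, we obtain 2-categories $\cat{\dD}$ and $\sketch{\dD}$.
\end{defi}

By Lemma~\ref{lem:cones}, the extremal extensions of a diagram are precisely the conjugates at the vertex of any one of them.
So a complete sketch is the same as a $\dD$-category with exactly its extremal cones marked, and we identify the two.
For the same reason, a functor between $\dD$-categories is a $\dD$-functor as soon as it preserves one extremal extension of each diagram.

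Now fix a small doctrine $\dD$ and a $\dD$-sketch $\cS$.

\begin{defi}
A \textbf{model} is a $\dD$-category $\cP$ with a sketch map $e:\cS\to\cP$ and a \textbf{chosen} extremal extension of each diagram.
A \textbf{strict map} of models is a functor that commutes with the maps from $\cS$ and preserves chosen extensions.
A \textbf{submodel} of $\cP$ is a sub-polycategory $\cQ$, not necessarily full, that contains
\begin{enumerate}
\item the image of $e$,
\item the chosen extension of each diagram in $\cQ$, and
\item each factorization of a family in $\cQ$ through a cone in $\cQ$ that is extremal in $\cP$.
\end{enumerate}
\end{defi}

Strict maps are $\dD$-functors, by the preceding paragraph.
By (iii), a cone in $\cQ$ that is extremal in $\cP$ is extremal in $\cQ$, with the same factorizations.
Hence a submodel is a model, its inclusion is strict, and a submodel of a submodel is a submodel.
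We refer to the objects and morphisms of a model together as its \textbf{elements}.

\begin{lem}\label{lem:size}
There is a cardinal $\lambda$ such that every model has a least submodel, and this has at most $\lambda$ elements.
\end{lem}
\begin{proof}
A submodel is a set of elements closed under certain partial operations.
Countably many of them give identities, composites, structural actions, and the entries of a morphism.
Condition (i) contributes a constant for each element of $\cS$.
Condition (ii) contributes an operation for the vertex and for each projection of each $\dD$-cone, whose arguments are the values of a diagram.
Condition (iii) contributes an operation for each $\dD$-cone and each suitable $\ell$ in $\cB$, whose arguments are the constituents of $c$, $\Psi$ and $h$.
The least submodel therefore consists of the values of those well-founded terms in these operations that are defined.

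This signature does not depend on the model.
Let $\kappa$ be an infinite cardinal bounding its size and all its arities.
A term is a labeled tree, determined by a partial function from finite sequences in $\kappa$ to operations.
So there are at most $\lambda=2^\kappa$ terms.
\end{proof}

\begin{prop}\label{prop:initial}
There is a model $\eta:\cS\to\Shat$ with exactly one strict map to every model.
It has no proper submodel.
\end{prop}
\begin{proof}
The models whose elements form a subset of $\lambda$ make up a set.
Let $\cM$ be their product over $\cB$, so that an element of $\cM$ over an element of $\cB$ is a tuple of elements over it.
Diagrams, cones, and families over a given $\ell$ are likewise tuples, so a tuple of extremal cones is extremal.
Thus $\cM$ is a model, componentwise, and its projections are strict.
Let $\Shat$ be its least submodel; this has no proper submodel.

Let $\cP$ be any model.
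By Lemma~\ref{lem:size}, its least submodel is isomorphic to a factor of $\cM$, which gives a strict map $\Shat\to\cM\to\cP$.
If $H,H':\Shat\to\cP$ are both strict, the elements on which they agree form a sub-polycategory satisfying (i) and (ii).
It also satisfies (iii): if they agree on $c$ and $h$, and $\chi$ is the factorization of $h$ through $c$ over $\ell$, then $H\chi$ and $H'\chi$ are both the factorization of $Hh$ over $\ell$ through the extremal cone $Hc$.
So it is all of $\Shat$, and $H=H'$.
\end{proof}

\section{The initial model as a completion}
\label{sec:completion}

We now pass from strict maps to arbitrary $\dD$-functors.

\begin{lem}\label{lem:strict}
Let $e:\cS\to\cP$ be a model and $\bar e:\Shat\to\cP$ the strict map.
For any $\dD$-functor $H:\Shat\to\cP$, each isomorphism $\alpha:H\eta\cong e$ extends uniquely along $\eta$ to an isomorphism $H\cong\bar e$.
\end{lem}
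\begin{proof}
Define a polycategory $\cE$ whose objects are pairs $(R,a)$, where $R$ is an object of $\Shat$ and $a$ is a vertical isomorphism in $\cP$ with domain $HR$.
Its hom-sets and operations are those of $\Shat$, ignoring the $a$'s.
The forgetful functor $U:\cE\to\Shat$ is bijective on hom-sets, so a cone in $\cE$ is extremal whenever its image under $U$ is.
Conjugating $HU$ by the $a$'s gives a second functor $W:\cE\to\cP$.

To lift a functor $Y:\cA\to\Shat$ along $U$ is just to give a family $a$ of isomorphisms out of the objects $HYR$, and the composite of this lift with $W$ is $a\cdot HY$.
So for any $Y':\cA\to\cP$ we have a bijection, natural in $\cA$,
\begin{equation}\label{eq:lift}
\{\,Z:\cA\to\cE \mid UZ=Y,\ WZ=Y'\,\}\;\cong\;\{\,\text{isomorphisms }HY\cong Y'\,\}.
\end{equation}

We make $\cE$ a model.
By~\eqref{eq:lift}, $\alpha$ is a functor $\cS\to\cE$ lifting $\eta$ and $e$; it takes marked cones to extremal ones because $\eta$ does.
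Given a diagram $X$ in $\cE$, let $c$ and $c'$ be the chosen extensions of $UX$ and $WX$.
Since $Hc$ and $c'$ are extremal, the isomorphism $HUX\cong WX$ corresponding to $X$ extends uniquely to $Hc\cong c'$, by Lemma~\ref{lem:cones}(ii).
That is, $X$ has exactly one extension that $U$ sends to $c$ and $W$ sends to $c'$.
It is extremal because $c$ is, and we choose it.
Then $U$ and $W$ are strict.

By~\eqref{eq:lift} again, extensions of $\alpha$ correspond to functors $s:\Shat\to\cE$ under $\cS$ such that $Us=1$ and $Ws=\bar e$.
Any such $s$ is strict, since $1$ and $\bar e$ are strict and the chosen extensions of $\cE$ are characterized by their images under $U$ and $W$.
Conversely, any strict $s$ satisfies both equations, by initiality.
And by initiality there is exactly one strict $s$.
\end{proof}

\begin{thm}[{\cite[Theorem~7.4]{Shu23}}]\label{thm:main}
Let $\dD$ be a small doctrine and $\cS$ a $\dD$-sketch.
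Then $\Shat$ is complete, and for every complete sketch $\cP$ the functor
\[ (-)\eta:\sketch{\dD}(\Shat,\cP)\longrightarrow\sketch{\dD}(\cS,\cP) \]
is a surjective equivalence.
\end{thm}
\begin{proof}
Being a $\dD$-category, $\Shat$ is complete.
Choose an extremal extension of each diagram in $\cP$.
Then any sketch map $e:\cS\to\cP$ makes $\cP$ a model, and $\bar e$ is a $\dD$-functor with $\bar e\eta=e$.
This proves surjectivity on objects.

For full faithfulness, let $H,H':\Shat\to\cP$ be $\dD$-functors and $\alpha:H\eta\cong H'\eta$.
Put $e=H'\eta$.
Lemma~\ref{lem:strict} gives an isomorphism $H'\cong\bar e$ that restricts to the identity of $e$.
Composition with it identifies the extensions $H\cong H'$ of $\alpha$ with the extensions $H\cong\bar e$ of $\alpha$.
By the same lemma, there is exactly one of these.
\end{proof}

Recall that a 2-functor $J:\mathcal{K}\to\mathcal{L}$ has a left pseudo-adjoint if each object $A$ of $\mathcal{L}$ has a morphism $A\to JA'$ inducing equivalences $\mathcal{K}(A',T)\to\mathcal{L}(A,JT)$ for all $T$ (see e.g.~\cite[Chapter~9]{Fio06}).
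Thus Theorem~\ref{thm:main} makes $\cat{\dD}$ pseudo-reflective in $\sketch{\dD}$.

\begin{rem}
If one distinguishes small sets from large ones, then only $\dD$ and $\cS$ need be small.
The least submodel of a large model still has at most $\lambda$ elements, so the proofs apply unchanged to large $\cP$.
\end{rem}

\section{The sequent calculus as an initial model}
\label{sec:calculus}

Call an abstract cone \textbf{discrete} if its reduct is freely generated by its objects, and its projections are freely generated under structural maps by a set of \textbf{basic} ones.\footnote{This is how projections are counted in~\cite[\S8]{Shu23}: one for a tensor product, two for a binary product, and so on. Freeness is presupposed by the invertible rule there, which imposes no equations on its premises.}
A diagram is then just a tuple of objects over the right objects of $\cB$, and a family is just a tuple of morphisms $h_f$ indexed by the basic projections.
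As in~\cite[\S8]{Shu23}, we suppose in this section that the $\dD$-cones are discrete and that $\cS$ has no marked cones.
We do not need the further assumptions made there, that the cones are finite and that $\cB$ is subterminal.

The \textbf{types}, each lying over an object of $\cB$, are generated as follows.
Each object $R$ of $\cS$ is a type over $\pi R$.
If $G:\cC\to\cB$ is a $\dD$-cone and $X$ assigns a type over $Gr$ to each object $r$ of $\partial\cC$, then $\bigodot_G[X]$ is a type over the vertex of $G$.
We write $V_X$ for this type with the sign of that vertex.

A \textbf{sequent} $\vdash_\ell\Phi$ consists of an admissible list $\Phi$ of signed types and a label $\ell\in\cB(\pi\Phi)$.
Derivations are built from the generator, identity, cut and structural rules
\[
\frac{g\in\cS(\Phi)}{\vdash_{\pi g}\Phi}\qquad
\frac{R\text{ a type}}{\vdash_{1}R^-,R^+}\qquad
\frac{\vdash_\ell\Phi,K\qquad\vdash_m K^\bullet,\Psi}{\vdash_{m\circ\ell}\Phi,\Psi}\qquad
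\frac{\vdash_\ell\Psi\qquad\sigma:\Phi\to\Psi}{\vdash_{\sigma\ell}\Phi}
\]
together with a noninvertible and an invertible logical rule for each $G$ and $X$:
\[
\frac{f\text{ basic}}{\vdash_{Gf}X\Phi_f,\,V_X}\qquad\qquad
\frac{\ell\in\cB(\pi V_X^\bullet,\pi\Psi)\qquad\{\,\vdash_{\ell\circ Gf}X\Phi_f,\,\Psi\,\}_{f\text{ basic}}}{\vdash_\ell V_X^\bullet,\,\Psi}.
\]
If $\cB$ is subterminal, labels are unique when they exist, and erasing them gives the calculus of~\cite[Figure~2]{Shu23}.

Write $p_f$ for the noninvertible rule, and $\langle h\rangle_\ell$ for the invertible rule applied to derivations $h_f$.
Let $\equiv$ be the least congruence, relating derivations of the same sequent, such that
\begin{itemize}
\item the polycategory axioms hold, and the generator rule is functorial;
\item ($\beta$) $\langle h\rangle_\ell\circ p_f\equiv h_f$ for each basic $f$;
\item ($\eta$) if $\chi$ and $\chi'$ derive $\vdash_\ell V_X^\bullet,\Psi$ and $\chi\circ p_f\equiv\chi'\circ p_f$ for all basic $f$, then $\chi\equiv\chi'$.
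\end{itemize}

\begin{thm}[{\cite[\S8]{Shu23}}]\label{thm:calculus}
The objects of the free $\dD$-category $\Shat$ are in bijection with the types, and its morphisms with the derivations modulo $\equiv$.
\end{thm}
\begin{proof}
By the first clause, types and classes of derivations form a polycategory $\cT$ over $\cB$, with a functor from $\cS$.
Each diagram $X$ has the extension $(X,V_X,p)$, through which factorizations exist by ($\beta$) and are unique by ($\eta$).
Choosing these extensions makes $\cT$ a model, and it suffices to show that it is initial.

Given a model $e:\cS\to\cP$, define the values of types and derivations in $\cP$ by recursion.
Generators are evaluated by $e$, and identities, cuts and structural rules by the operations of $\cP$.
The pair $(V_X,p)$ goes to the chosen extension of the value of $X$, and $\langle h\rangle_\ell$ goes to the factorization over $\ell$ of the value of $h$.
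Having equal values is a congruence satisfying the three clauses, so evaluation descends to a strict map $\cT\to\cP$.
Any strict map obeys the same recursion, the last case being forced by ($\beta$) and extremality.
Hence it is the only one.
\end{proof}

The possibility of building the completion from this calculus is mentioned in~\cite[Remark~8.4]{Shu23}.
Section~\ref{sec:completion} shows that no induction on 2-cells is needed to do so.

\section{Change of doctrine}
\label{sec:adj}

A \textbf{doctrine map} $F:\dD_1\to\dD_2$ is a functor $F:\cB_1\to\cB_2$ between the bases, together with an identification of $FG$ with a $\dD_2$-cone, along an isomorphism of abstract cones, for each $\dD_1$-cone $G$.
For $\cT$ over $\cB_2$, let $F^*\cT=\cB_1\times_{\cB_2}\cT$, with second projection $q:F^*\cT\to\cT$.

\begin{thm}[{\cite[Theorem~9.1]{Shu23}}]\label{thm:adj}
For any map $F$ of small doctrines, pullback defines a 2-functor $F^*:\cat{\dD_2}\to\cat{\dD_1}$, and this has a left pseudo-adjoint.
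\end{thm}
\begin{proof}
Let $\cT$ be a $\dD_2$-category and $c$ a cone in $F^*\cT$.
For fixed entries, $q$ identifies the morphisms and families over $\ell$ with those over $F\ell$.
So $c$ is extremal if $qc$ is.
Each diagram $(G,X)$ in $F^*\cT$ has an extension of this kind, obtained by pairing $G$ with an extremal extension of $(FG,qX)$.
Thus $F^*\cT$ is a $\dD_1$-category.
By Lemma~\ref{lem:cones}, any other extremal extension is conjugate to this one, so its image under $q$ is extremal as well.
Hence $c$ is extremal if and only if $qc$ is, and it follows that $F^*$ takes $\dD_2$-functors to $\dD_1$-functors.

Given a $\dD_1$-category $\cA$, let $F_*\cA$ be the $\dD_2$-sketch obtained by composing $\pi$ with $F$ and marking the extremal lifts of $\dD_1$-cones.
Functors $\cA\to F^*\cT$ over $\cB_1$ correspond to functors $\cA\to\cT$ over $\cB_2$, and likewise for their isomorphisms.
By the previous paragraph, $\dD_1$-functors correspond to sketch maps.
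So Theorem~\ref{thm:main} gives equivalences
\[
\cat{\dD_2}(\widehat{F_*\cA},\cT)\xrightarrow{\ \simeq\ }\sketch{\dD_2}(F_*\cA,\cT)\cong\cat{\dD_1}(\cA,F^*\cT),
\]
induced by the $\dD_1$-functor $\cA\to F^*\widehat{F_*\cA}$ that corresponds to $\eta$.
\end{proof}

We end with the \textbf{sorted doctrines} of~\cite[\S6]{Shu23}, of whose definition we need only the following part.
The objects of the base are divided into \textbf{primitive} and \textbf{derived} sorts, and each derived sort is the vertex of exactly one $\dD$-cone, its \textbf{sorting cone}.
A sketch is \textbf{well-sorted} if every object over a derived sort is the vertex of a marked lift of the sorting cone.
A \textbf{sorted map} preserves primitive sorts, derived sorts and sorting cones.

\begin{thm}[{\cite[Theorem~9.2]{Shu23}}]
If $F$ is a sorted map of small sorted doctrines, the adjunction of Theorem~\ref{thm:adj} restricts to the full sub-2-categories of well-sorted objects.
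\end{thm}
\begin{proof}
Let $\cT$ be well-sorted, and let $(b,R)$ be an object of $F^*\cT$, where $b$ is derived with sorting cone $G$.
Then $FG$ is the sorting cone of $Fb$, so it has an extremal lift with vertex $R$.
Pairing this with $G$ gives an extremal lift of $G$ with vertex $(b,R)$.
So $F^*\cT$ is well-sorted.

If $\cA$ is well-sorted then so is $\cS=F_*\cA$, since $F$ preserves sorting cones and sends only derived sorts to derived sorts.
Now the objects in the image of $\eta$ and the vertices of chosen extensions span a full sub-polycategory of $\Shat$.
This is a submodel, so it is all of $\Shat$.
An object of either kind that lies over a derived sort is the vertex of an extremal cone, and this must lift the sorting cone.
So $\Shat$ is well-sorted.
\end{proof}

\end{document}
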